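\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\osc}{osc}
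\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fluctuations in the soliton phase]{Central limit theorems for focusing $\Phi^p$-measures throughout the soliton phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60F05, 60H30, 35Q55, 81T08}
\keywords{Gibbs measure; soliton manifold; white noise; total variation; nonlinear Schr\"odinger equation}

\begin{abstract}
On a long circle, a sample of the Gibbs measure of the focusing nonlinear Schr\"odinger equation contains a soliton once the coupling is strong enough. Seong and Sosoe proved a white noise limit for the fluctuations in the quartic model with fixed coupling. We determine the fluctuations for every power $2<p<6$ and throughout the soliton phase. All supercritical couplings give white noise, with an explicit variance. In the frame of the soliton the limit is a Gaussian field governed by the linearized operators, and at critical coupling the frequency of the soliton contributes a further independent Gaussian variable. We also approximate the law of the entire field in total variation, and show that the range of this approximation is sharp. For fixed coupling, the radiation is asymptotically Gaussian in total variation if and only if $p>2\sqrt2$.
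\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Implications of the main results}

Let $2<p<6$, $D>0$ and $\alpha\ge0$. The subject of this paper is the focusing $\Phi^p$-measure
\begin{equation}\label{gibbs}
d\rho_L(\phi)=Z_L^{-1}\exp\bigg(\frac{\beta_L}{pL^{p/2-1}}\int_{\T_L}|\phi|^p-\frac12\int_{\T_L}|\phi'|^2-\frac\alpha2M(\phi)\bigg)\ind_{\{M(\phi)\le LD\}}\prod_x d\phi(x)
\end{equation}
on fields $\phi:\T_L\to\C$, where $\T_L=\R/2L\Z$ and $M(\phi)=\int|\phi|^2$. It is defined by its density with respect to the massive free field. It goes back to Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{Bo}, as a Gibbs measure for the focusing nonlinear Schr\"odinger equation.

Rider \cite{Ri} showed that $\rho_L$ concentrates near a single soliton when $p=4$ and $\beta_L=L$. Tolomeo and Weber \cite{TW} extended this to all $p$, with $\beta_L$ growing like any positive power of $L$. We call the coupling \emph{supercritical} if $\beta_L\to\infty$, and \emph{critical} if $\beta_L$ has a finite positive limit. At critical coupling, Forlano, H\"ofer and Tolomeo \cite{FHT} and Forlano, Oh, Okamoto and Tolomeo \cite{FOOT} recently found the threshold $\beta_c$ above which a soliton forms.

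Fluctuations around the soliton have been obtained only in Rider's case, where Seong and Sosoe \cite{SS} proved convergence to white noise. The remaining supercritical couplings and the critical coupling are raised as problems in \cite[Remark 1.5]{SS}, and the latter again in \cite[Remark 1.2]{FHT}. Our results answer both questions.

\begin{itemize}
\item[(i)] The white noise limit holds for all $2<p<6$ and every sequence $\beta_L\to\infty$.
\item[(ii)] We identify the fluctuations at the soliton itself, which the white noise limit does not see. This covers critical and supercritical couplings at once.
\item[(iii)] We approximate the law of the field on the whole circle in total variation, with a rate, and determine exactly when this approximation is valid.
\end{itemize}

\subsection{Main results}

Let $Q$ be the positive even solution of $-Q''+Q=Q^{p-1}$ in $H^1(\R)$, and set
\[
q=M(Q),\qquad \vartheta=\frac{6-p}{2(p-2)},\qquad \tau_c=2q\vartheta,\qquad R=\frac{Q}{p-2}+\frac{xQ'}2 .
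\]
Thus $R$ is the derivative of $\omega^{1/(p-2)}Q(\sqrt\omega x)$ at $\omega=1$. Let $\beta_c$ be the least $\beta$ for which
\begin{equation}\label{Ibeta}
I_\beta(s)=\int_0^s\Big[\big(\beta^{\frac2{p-2}}t/q\big)^{1/\vartheta}-\max\big(\alpha,4(D-t)^{-2}\big)\Big]dt
\end{equation}
is nonnegative for some $s\in(0,D)$. Up to normalization, this is the threshold of \cite{FHT}. Throughout the paper we assume
\[
\beta_L\longrightarrow\beta\in[\beta_c,\infty].
\]

The mass is shared between the soliton and the radiation. Accordingly, let $\Lambda(\beta_L)$ be the largest root $\omega$ of
\begin{equation}\label{balance}
q\beta_L^{-\frac2{p-2}}\omega^{\vartheta}+2\omega^{-1/2}=D.
\end{equation}
Given a frequency $\omega=\omega_L\sim\Lambda(\beta_L)$, put
\begin{equation}\label{param}
\ell=2L\sqrt\omega,\quad N=L\beta_L^{-\frac2{p-2}}\omega^{1+\vartheta},\quad m=\omega LD,\quad
\tau_L=\frac\ell N,\quad a_L=\frac\alpha\omega,\quad \kappa_L=\frac{\ell}{N^{p-2}} .
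\end{equation}
Here $\ell$ is the length of the circle in units of the soliton width, and $N$ is the size of the soliton's action. By Lemma \ref{LEM:psi}, $\tau_L\to\tau\in[0,\tau_c)$ and $a_L\to a\in[0,1)$, and $\tau=0$ exactly when $\beta=\infty$.

We take $\omega_L=\Lambda(\beta_L)$ whenever $\kappa_L\tau_L\to0$, which is always the case for $p>3$. Otherwise the self-interaction of the radiation shifts its mass noticeably, and $\omega_L$ is the deterministic number $\Lambda(\beta_L)(1+O(N^{1-p/2}))$ given by Lemma \ref{LEM:freq}.

Fix an even smooth $\eta:\R\to[0,1]$, supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. We regard $Q_\ell=\eta(\cdot/\ell)Q$ and $R_\ell=\eta(\cdot/\ell)R$ as functions on $\T:=\R/\ell\Z$. The soliton manifold consists of the functions
\[
e^{i\theta}\omega^{-1/4}\sqrt N\,Q_\ell\big(\sqrt\omega(\cdot-x_0)\big),\qquad x_0\in\T_L,\ \theta\in\R/2\pi\Z.
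\]
Let $\pi_L(\phi)$ be a measurably chosen point of this manifold nearest to $\phi$ in $L^2$, with parameters $(x_0,\theta)$. With $\jb{f,g}=\Re\int f\bar g$, let $X\subset L^2(\T)$ be the orthogonal complement of $Q_\ell,Q_\ell',iQ_\ell$. We define $h$, $\zeta\in\R$, $w\in X$ and $r\ge0$ by
\begin{equation}\label{decomp}
\begin{gathered}
\phi(x)=e^{i\theta}\omega^{-1/4}\big(\sqrt NQ_\ell+h\big)\big(\sqrt\omega(x-x_0)\big),\\
h=\zeta R_\ell+w,\qquad r=\omega\big(LD-M(\phi)\big).
\end{gathered}
\end{equation}
To first order, $\zeta/\sqrt N$ is the relative fluctuation of the frequency. The field $w$ is the radiation, and $r$ is the unused mass.

At the endpoint $\beta=\beta_c$ a soliton need not be present. In that case only, we condition $\rho_L$ on the event $\{\|\phi\|_\infty\ge\frac12\omega^{-1/4}\sqrt NQ(0)\}$. The conditioning can be dropped if $\beta_L\equiv\beta_c$ and $p\ge4$; see Proposition \ref{PROP:end}.

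In the first theorem, fields are extended periodically to $\R$, and $H^s_\mu(\R)$ is the weighted Sobolev space used in \cite{SS}, recalled in Subsection \ref{SUB:not}.

\begin{theorem}\label{THM:1}
Let $2<p<6$, $\beta_L\to\infty$, $s<-\frac12$ and $\mu>0$. Under $\rho_L$,
\[
\beta_L^{\frac2{6-p}}\big(\phi-\pi_L(\phi)\big)\longrightarrow\Big(\frac qD\Big)^{\frac{p-2}{6-p}}\xi\qquad\text{in law in }H^s_\mu(\R),
\]
where $\xi$ is the complex white noise with $\E e^{i\jb{\xi,f}}=e^{-\|f\|_2^2/2}$.
\end{theorem}

The linearized operator at $Q$ is
\[
\cL_\infty v=(1-\partial_x^2)v-Q^{p-2}\big((p-1)\Re v+i\Im v\big).
\]
Let $\cC_\infty$ be its inverse on the orthogonal complement of $Q,Q',iQ$, that is,
\begin{equation}\label{Cinf}
\jb{\cC_\infty f,f}=\sup\big\{2\jb{f,v}-\jb{\cL_\infty v,v}:\ v\in H^1(\R),\ v\perp Q,Q',iQ\big\}.
\end{equation}
Define $\cL$ and $\cC$ in the same way on $\T$, with $Q_\ell$ in place of $Q$.

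\begin{theorem}\label{THM:2}
Let $2<p<6$ and $\beta_L\to\beta\in[\beta_c,\infty]$. The variables $x_0/L$, $\theta$, $r$, $\zeta$, $w$ converge jointly in law, the last one in $C_{\mathrm{loc}}(\R)$, and their limits are independent. The first two limits are uniform, and the third is exponential with mean $2/(1-a)$. The limits $\zeta_\infty$ and $w_\infty$ are centered Gaussian, with
\[
\Var\zeta_\infty=\frac{4\tau}{\tau_c(\tau_c-\tau)},\qquad \Var\jb{w_\infty,f}=\jb{\cC_\infty f,f}.
\]
In particular, $h\to w_\infty+\zeta_\infty R$ in law, and $\zeta_\infty=0$ if and only if the coupling is supercritical.
\end{theorem}

We finally turn to the field on the whole circle. Let $\nu_0$ be the centered Gaussian measure on $X$ with covariance $\cC$, and define
\begin{equation}\label{sharp}
Y=\frac{M(w)+qN-m}{\sqrt N},\qquad
\cD^\sharp=e^{Y^2/2\tau_c}\ind_{\{|Y|\le\log N\}},\qquad
\nu^\sharp=\frac{\cD^\sharp\nu_0}{\E_{\nu_0}\cD^\sharp}.
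\end{equation}
Write $\mathrm{Exp}_L$ for the exponential law with mean $2/(1-a_L)$. We will see that, outside an event of probability $O(e^{-cN})$, the variables $(x_0,\theta,w,r)$ determine $\phi$.

\begin{theorem}\label{THM:3}
Let $2<p<6$ and $\beta_L\to\beta\in[\beta_c,\infty]$.
\begin{itemize}
\item[(i)] If $\kappa_L\to0$, then
\[
\TV\big(\Law(x_0,\theta,w,r),\ \mathrm{Unif}\otimes\mathrm{Unif}\otimes\nu^\sharp\otimes\mathrm{Exp}_L\big)\lesssim\kappa_L^{1/2}+N^{-1/2}.
\]
If in addition $\beta=\infty$, then $\TV(\nu^\sharp,\nu_0)\sim\tau_L/(\tau_c\sqrt{2\pi e})\to0$.
\item[(ii)] If $\liminf\kappa_L>0$, then $\liminf\TV(\Law(w),\nu^\sharp)>0$. If in addition $\beta=\infty$, then $\liminf\TV(\Law(w),\gamma_L)>0$ for every choice of Gaussian measures $\gamma_L$ on $L^2(\T)$.
\end{itemize}
\end{theorem}

\begin{remark}
At critical coupling $\kappa_L\approx L^{3-p}$, so the approximation holds exactly for $p>3$, with error $O(L^{-1/2})$ for $p\ge4$. For a fixed coupling, that is, $\beta_L\approx L^{p/2-1}$, one finds $\kappa_L\approx L^{(8-p^2)/(6-p)}$. The radiation is then asymptotically Gaussian in total variation exactly for $p>2\sqrt2$, although Theorems \ref{THM:1} and \ref{THM:2} hold for all $p>2$.

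For $p=4$ everything is explicit:
\[
q=\tau_c=4,\qquad \sqrt{\omega}=\frac{\beta_L}8\Big(D+\sqrt{D^2-32/\beta_L}\Big),\qquad \tau_L=\frac{2\beta_L}\omega .
\]
In Rider's case, the distance in (i) with $\nu_0$ in place of $\nu^\sharp$ is asymptotic to $8/(\sqrt{2\pi e}\,D^2L)$.
\end{remark}

\subsection{Related results}

\begin{remark}
For $p=4$ and $\beta_L=L$, Theorem \ref{THM:1} reads $L(\phi-\pi_L(\phi))\to\frac4D\xi$. This is \cite[Theorem 1.1]{SS}, with a corrected constant. The unit variance stated there corresponds to $D=4$, where the Lagrange multiplier $D^2/16$ equals one.

The difference between the two projections plays no role in this comparison. By translation invariance, the center of either projected soliton is at distance at least $\sqrt L$ from the origin with high probability. The projected soliton, even multiplied by $L$, then tends to zero in the weighted norm. In Theorem \ref{THM:2}, by contrast, the centering is essential. Dropping the second term of \eqref{balance}, as the manifold of \cite{SS} does, would shift $h$ by a quantity of order $\sqrt L$.
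\end{remark}

\begin{remark}
For constant $\beta>\beta_c$, it is shown in \cite{FHT} that $\rho_L$ converges locally to an Ornstein--Uhlenbeck measure, and that $\phi$ can be coupled with a soliton plus a Gaussian field up to an error $o(\sqrt L)$ in $H^1$. For $p=4$, \cite{FOOT} identifies the limit on the scale of the whole circle as white noise plus a Dirac mass. The soliton has height of order $\sqrt L$, and Theorem \ref{THM:2} describes the correction of order one. The threshold $\beta_c$, the balance \eqref{balance} and the variational problem of Subsection \ref{SUB:var} are due to these works, which trace a heuristic version to the physics literature on lasers. Our proofs do not use their theorems.
\end{remark}

\subsection{Structure of the proof}

\noindent\textbf{Step 1 (Proposition \ref{PROP:conc}):} After rescaling, the field is close to a soliton in $L^\infty$. An $L^2$ neighborhood would not do, because at critical coupling the radiation carries a positive fraction of the mass.

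\smallskip\noindent\textbf{Step 2 (Lemma \ref{LEM:lap}):} The self-interaction of the radiation has fluctuations of size $\kappa_L^{1/2}$, which may diverge. We therefore keep it in the reference measure. After truncation at a small fraction of the soliton height, that measure is even and uniformly log-concave. This gives sharp Laplace transform asymptotics.

\smallskip\noindent\textbf{Step 3 (Proposition \ref{PROP:dens}):} We solve the mass constraint for $\zeta$. Since $\cL_\infty R=-Q$, the direction $R$ decouples from $X$, and the density with respect to the reference measure is essentially $e^{Y^2/2\tau_c}$. The limiting variance of $Y$ is $\tau<\tau_c$, so this density is uniformly integrable.

\smallskip\noindent\textbf{Step 4 (Sections \ref{SEC:clt} and \ref{SEC:tv}):} The limit theorems are read off from Step 3. Their failure in total variation comes from a variance lower bound for the self-interaction.

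\subsection{Comments on the literature}

Coordinates near a manifold of minimizers of a Gaussian integral go back to Ellis and Rosen \cite{ER}, and were applied to focusing measures in \cite{OST,SS}. Using one coordinate to resolve the mass constraint is an idea of \cite{SS}, and the mass deficit serves as a coordinate in \cite{ZZZ} for $p=6$ on a fixed circle. Step 2 relies on the Brascamp--Lieb inequality \cite{BL}.

\section{Notations and preliminary lemmas}

\subsection{Notations}\label{SUB:not}

We always take $L$ large. Constants $c,C>0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, do not depend on $L$. We identify $\T$ with $[-\ell/2,\ell/2)$, and regard complex function spaces as real ones. The group $\G=\T\times\R/2\pi\Z$ acts by $gu=e^{i\theta}u(\cdot-y)$ for $g=(y,\theta)$.

Let $F(z)=|z|^p/p$, $A=1-\partial_x^2$ and $K=\nabla^2F(Q_\ell)\ge0$, so that $\cL=A-K$. Let $\mu_\lambda$ be the centered Gaussian measure on $L^2(\T)$ with covariance $(\lambda-\partial_x^2)^{-1}$. We write $\mu_\Sigma$ and $\mu_X$ for $\mu_1$ conditioned on $\Sigma=\{Q_\ell',iQ_\ell\}^\perp$ and on $X$. Under \eqref{gibbs}, the law of $u=\omega^{1/4}\phi(\cdot/\sqrt\omega)$ is proportional to
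\begin{equation}\label{Z}
Z[B]=\int_B\exp\Big(N\int_\T F(u/\sqrt N)+\frac{1-a_L}2M(u)\Big)\ind_{\{M(u)\le m\}}\,\mu_1(du).
\end{equation}

As in \cite{MW} and \cite[Section 2.2]{SS},
\[
\|f\|_{H^s_\mu}^2=\sum_{k\ge0}2^{2sk}\int_\R|\Delta_kf|^2e^{-\mu\jb x^{b}}dx,
\]
where $b\in(0,1)$ is fixed and the $\Delta_k$ are Littlewood--Paley projections with Gevrey symbols. The embedding $H^{s'}_{\mu'}\subset H^s_\mu$ is compact if $s'>s$ and $0<\mu'<\mu$.

\subsection{The variational problem}\label{SUB:var}

Put $H(f)=\frac12\|f'\|_2^2-\int F(f)$ and $E(s)=\inf\{H(f):f\in H^1(\R),\ M(f)=s\}$. We use two classical facts.

\begin{proposition}\label{PROP:ground}
\textup{(i) (\cite{CL})} We have $E(q)=H(Q)$, and by scaling $E(0)=0$ and $E'(s)=-\frac12(s/q)^{1/\vartheta}$. If $M(f_n)\to q$ and $H(f_n)\to E(q)$, then $f_n\to Q$ in $H^1(\R)$ up to translations and phases.

\textup{(ii) (\cite{We}; see also \cite{MMT})} If $v\perp Q,Q',iQ$, then $\jb{\cL_\infty v,v}\ge c\|v\|_{H^1}^2$.
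\end{proposition}

Differentiating the ground state equation in the frequency gives
\begin{equation}\label{LR}
\cL_\infty R=-Q,\qquad \jb{Q,R}=\tau_c/4 .
\end{equation}
For $Q_\ell$ and $R_\ell$, these identities and the equation for $Q$ hold up to errors $O(e^{-c\ell})$ in $L^1$.

Let $\bar m=q+\tau=\lim m/N$. For $0\le s\le\bar m$ define
\[
\Psi(s,\lambda)=\frac{\lambda-a}2\bar m-\tau(\sqrt\lambda-1)-\frac\lambda2s-E(s),\qquad \Psi(s)=\inf_{\lambda>a}\Psi(s,\lambda).
\]

\begin{lemma}\label{LEM:psi}
The limits $\tau<\tau_c$ and $a<1$ exist, $N\to\infty$, and $\sqrt N\lesssim\ell\lesssim N$. We have $\Psi(q)=\Psi(q,1)$. The set of maximizers of $\Psi$ is $\{q\}$ if $\beta>\beta_c$, and $\{0,q\}$ if $\beta=\beta_c$.
\end{lemma}

\begin{proof}
If $\beta=\infty$, then
\begin{equation}\label{omega}
\omega\sim(D/q)^{1/\vartheta}\beta_L^{4/(6-p)} .
\end{equation}
Hence $\tau=a=0$, and $\Psi=-E$ is strictly increasing on $[0,q]$.

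Let $\beta<\infty$. The integral in \eqref{Ibeta} of the second term, divided by $s^{1+1/\vartheta}$, tends to infinity at both ends of $(0,D)$. So $\beta_c$ is well defined, and $\max_{s>0}I_\beta$ is zero for $\beta=\beta_c$ and positive for $\beta>\beta_c$. Let $k(t)$ be the logarithm of the ratio of the two terms in the integrand. It is strictly concave, tends to $-\infty$ at both ends, and is positive somewhere. Its larger zero $s_+$ is therefore the only maximizer of $I_\beta$ in $(0,D)$.

Since $k$ is not increasing on $(0,s_+]$, we have $\omega_+:=4(D-s_+)^{-2}>\alpha$. The inequality $k'(s_+)<0$ then reads $D-s_+<2\vartheta s_+$. Now $\omega_+$ solves \eqref{balance} with coupling $\beta$, the two terms being $s_+$ and $D-s_+$. The left side of \eqref{balance} is convex in $\log\omega$, with derivative $\vartheta s_+-\frac12(D-s_+)>0$ at $\omega_+$. Thus $\omega_+$ is the largest root, it is simple, and $\Lambda(\beta_L)\to\omega_+$. It follows that $a<1$ and $\tau=q(D-s_+)/s_+<\tau_c$.

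The infimum defining $\Psi(s)$ is the value at $\lambda=\max(a,\tau^2(\bar m-s)^{-2})$, which is $1$ for $s=q$. Differentiating in $s$ shows that $\Psi(s)-\Psi(0)$ is a positive multiple of $I_\beta(Ds/\bar m)$, and $Dq/\bar m=s_+$. Finally, in all cases $N\approx\omega L$ and $\omega\gtrsim1$, which gives the bounds on $\ell$.
\end{proof}

\subsection{Covariance and tail estimates}

\begin{lemma}\label{LEM:cov}
We have $\jb{\cL v,v}\gtrsim\|v\|_{H^1}^2$ on $X$, and hence $\cC\lesssim A^{-1}$. Moreover,
\begin{equation}\label{cov}
|\jb{(\cC-A^{-1})f,f}|\lesssim\int_\T e^{-c|x|}|f|^2,\qquad \Tr\cC=\ell+O(1),\qquad\Tr\cC^2=\frac\ell2+O(1),
\end{equation}
and $\jb{\cC f,f}\to\jb{\cC_\infty f,f}$ for $f\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
Take $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ on $|x|\le\ell/4$, $\chi_1=0$ on $|x|\ge\ell/3$, and $|\chi_j'|\lesssim\ell^{-1}$. Then
\[
\jb{\cL v,v}\ge\jb{\cL_\infty\chi_1v,\chi_1v}+\|\chi_2v\|_{H^1}^2-C\ell^{-2}\|v\|_2^2 .
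\]
For $v\in X$, the inner products of $\chi_1v$ with $Q,Q',iQ$ are $O(e^{-c\ell}\|v\|_2)$. Proposition \ref{PROP:ground}(ii) gives the coercivity.

By parity, the covariance of $\mu_X$ is
\[
\cC_0=A^{-1}-\sum_{e\in\{Q_\ell,Q_\ell',iQ_\ell\}}\frac{A^{-1}e\otimes A^{-1}e}{\jb{A^{-1}e,e}} .
\]
The functions $A^{-1}e$ are $O(e^{-c|x|})$, and the kernel of $\cC_0$ decays exponentially in the distance on $\T$. The resolvent identity $\cC=\cC_0+\cC_0K\cC_0+\cC_0K\cC K\cC_0$ gives $0\le\cC-\cC_0\lesssim\cC_0K\cC_0$. Since $|K|\lesssim e^{-c|x|}$, we obtain the first bound in \eqref{cov}, and $\cC-A^{-1}$ is bounded in trace norm. Counting both real components, $\Tr A^{-1}=\ell+O(1)$ and $\Tr A^{-2}=\ell/2+O(1)$. This proves \eqref{cov}.

For the last claim we use \eqref{Cinf}. The maximizers on $\T$ are bounded in $H^1$, and any local weak limit is admissible on $\R$. The terms containing $f$ and $K$ converge, so lower semicontinuity gives the upper bound. Conversely, compactly supported admissible functions on $\R$ are dense among the admissible ones, and lie in $X$ for large $\ell$.
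\end{proof}

In particular, $e^{\jb{Kw,w}/2}\mu_X(dw)$ is a finite multiple of $\nu_0$, and the multiple is at least $1$.

\begin{lemma}\label{LEM:tail}
Let $w$ be a random continuous function on $\T$ with $\E e^{\jb{f,w}}\le e^{C\jb{A^{-1}f,f}}$ for all $f\in L^2$. For intervals $I$ with $|I|\le1$ and $t>0$,
\[
\PP(\osc_Iw>t)\lesssim e^{-ct^2/|I|},\qquad\PP\big(\sup\nolimits_I|w|>t\big)\lesssim e^{-ct^2}.
\]
\end{lemma}

\begin{proof}
Approximating point masses shows that $w(x)$ and $w(x)-w(y)$ are sub-Gaussian with variance parameters $O(1)$ and $O(|x-y|)$. Now apply Dudley's chaining bound \cite[Theorem 8.1.6]{Ve}.
\end{proof}

\section{Reduction to a uniform neighborhood of the soliton manifold}

For $\delta>0$, let $\cN_\delta$ be the set of $u$ such that $\|N^{-1/2}u-gQ_\ell\|_\infty\ge\delta$ for all $g\in\G$. If $\beta=\beta_c$, we also require $\|N^{-1/2}u\|_\infty\ge\delta$.

\begin{proposition}\label{PROP:conc}
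For every $\delta>0$, we have $\limsup N^{-1}\log Z[\cN_\delta]<\Psi(q)$.
\end{proposition}

\begin{proof}
Write $v=N^{-1/2}u$, so that $M(v)\le C$ on the support of $Z$.

\emph{Step 1: covering by few balls.} Suppose $\|v\|_\infty>t$ with $t$ large. The mass bound forces $v$ to oscillate by $t/2$ on one interval of a fixed partition of $\T$ with mesh $\approx t^{-2}$. By Lemma \ref{LEM:tail}, this has $\mu_1$-probability $O(\ell t^2e^{-cNt^4})$. Since $\int F(v)\lesssim\|v\|_\infty^{p-2}$ and $p-2<4$, summation over dyadic $t$ bounds the $L^2(\mu_1)$ norm of the density in \eqref{Z} by $e^{CN}$. Hence
\[
Z[B]\le e^{CN}\mu_1(B)^{1/2}.
\]

Fix $\varepsilon>0$ and partition $\T$ into intervals with lengths in $[d/2,d]$. The event that $v$ oscillates by more than $\varepsilon/4$ on one of them has $\mu_1$-probability $O(\ell d^{-1}e^{-cN\varepsilon^2/d})$. For $d=d(\varepsilon)$ small, its $Z$-measure is at most $e^{N(\Psi(q)-1)}$. Off this event, the mass bound shows that $\|v\|_\infty\le C_\varepsilon$, and that $|v|$ exceeds $\varepsilon/2$ on at most $C_\varepsilon$ intervals. Such $v$ are covered by $\ell^{C_\varepsilon}=e^{o(N)}$ closed balls of radius $\varepsilon$ in $C(\T)$.

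Suppose the proposition fails. A diagonal argument then gives, along a subsequence, closed balls $\cB$ of radius $\varepsilon\to0$, with $\varepsilon\sqrt\ell\to\infty$, such that
\begin{equation}\label{heavy}
Z[\cN_\delta\cap\sqrt N\cB]\ge e^{N\Psi(q)-o(N)}.
\end{equation}

\emph{Step 2: the weight of one ball.} Let $f_0$ minimize $\|f_0'\|_2$ over $\cB\cap H^1$, and put $f=(1-3\varepsilon/|f_0|)_+f_0$. The map $z\mapsto(1-3\varepsilon/|z|)_+z$ is $1$-Lipschitz. So every $v\in\cB$ satisfies
\begin{equation}\label{soft}
|f|\le|v|,\qquad\|v-f\|_\infty\le5\varepsilon,\qquad\|f'\|_2\le\|v'\|_2\ \text{ if }v\in H^1 .
\end{equation}
If also $M(v)\le m/N$, then $\|v-f\|_p^p\lesssim\varepsilon^{p-2}$, and therefore
\[
\int F(v)\le(1+o(1))\int F(f)+o(1).
\]
Such a $v$ exists by \eqref{heavy}, and $\min|v|\lesssim\ell^{-1/2}$. Thus $M(f)\le m/N$, and $f$ vanishes at some point. Cutting $\T$ there, we may also view $f$ as an element of $H^1(\R)$.

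Fix $\lambda>a$. On $\{M\le m\}$ we have $e^{(1-a_L)M/2}\le e^{(\lambda-a_L)m/2}e^{(1-\lambda)M/2}$, and a Fourier computation gives
\begin{equation}\label{tilt}
e^{(1-\lambda)M/2}\mu_1=\frac{\sinh^2(\ell/2)}{\sinh^2(\ell\sqrt\lambda/2)}\,\mu_\lambda=(1+o(1))e^{-\ell(\sqrt\lambda-1)}\mu_\lambda .
\end{equation}
Separate the closed convex set $\sqrt N\cB$ by a hyperplane from any Cameron--Martin ball disjoint from it. The Gaussian tail bound and \eqref{soft} then give
\[
\mu_\lambda(\sqrt N\cB)\le\exp\Big(-\frac N2\big(\|f'\|_2^2+\lambda M(f)\big)\Big).
\]
Together with \eqref{heavy}, these estimates yield
\[
\Psi(q)\le\frac{\lambda-a}2\bar m-\tau(\sqrt\lambda-1)-\frac\lambda2M(f)-\frac12\|f'\|_2^2+(1+o(1))\int F(f)+o(1).
\]

\emph{Step 3: conclusion.} By the Gagliardo--Nirenberg inequality and $p<6$, $f$ is bounded in $H^1$. Pass to a subsequence with $M(f)\to s$. Letting $L\to\infty$ and then optimizing in $\lambda$, we get
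\[
E(s)\le\liminf H(f)\le\limsup H(f)\le E(s)+\Psi(s)-\Psi(q).
\]
So $s$ maximizes $\Psi$, and $H(f)\to E(s)$. If $s=q$, Proposition \ref{PROP:ground}(i) gives $\inf_g\|f-gQ_\ell\|_\infty\to0$. If $s=0$, then $\beta=\beta_c$ and $\|f\|_\infty\to0$. In both cases \eqref{soft} shows that $\sqrt N\cB$ misses $\cN_\delta$, contrary to \eqref{heavy}.
\end{proof}

\section{A weakly interacting Ornstein--Uhlenbeck measure}

\subsection{Laplace transform}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ and $t\in[0,1]$, define
\[
V(w)=N^{1-p/2}\int_\T F(w)\,\chi\Big(\frac{|w|}{\delta\sqrt N}\Big),\qquad \nu_t=\frac{e^{tV}\nu_0}{\E_{\nu_0}e^{tV}},\qquad\nu=\nu_1 .
\]
In this section implicit constants do not depend on $\delta$. Gradients are taken in $L^2$. The Hessian of $V$ is a multiplication operator, and pointwise
\begin{equation}\label{Vder}
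|\nabla V|\lesssim N^{1-p/2}|w|^{p-1},\qquad|\nabla^2V|\lesssim\min(|w|/\sqrt N,\delta)^{p-2}.
\end{equation}

Consider the probability measure proportional to $e^W\nu_0$, where $W=tV+\frac s2M(w)+\jb{f,w}$ and $\epsilon:=\delta^{p-2}+|s|$ is small. Formally its density is $e^{-S}$ with $S=\frac12\jb{\cL w,w}-W$. By Lemma \ref{LEM:cov}, $\nabla^2S=(1+O(\epsilon))\cL$ as quadratic forms on $X$. The Brascamp--Lieb inequality \cite{BL}, $\Var\Phi\le\E\jb{(\nabla^2S)^{-1}\nabla\Phi,\nabla\Phi}$, gives
\begin{equation}\label{BL}
\Var\Phi\le2\E\jb{\cC\nabla\Phi,\nabla\Phi},\qquad\E|\Phi-\E\Phi|^k\lesssim_k\E\|\nabla\Phi\|_2^k\quad(k=2,4,8,\dots).
\end{equation}
The second bound follows by induction, applying the first to $(\Phi-\E\Phi)^{k/2}$. For a vector field $B$ on $X$, put $B^*=\jb{\nabla S,B}-\operatorname{div}B$. Integration by parts gives
\begin{equation}\label{IBP}
\E[\Phi B^*]=\E\jb{\nabla\Phi,B},\qquad\E(B^*)^2=\E\big[\jb{\nabla^2S\,B,B}+\Tr\big((\nabla B)^2\big)\big].
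\end{equation}
Strictly speaking, we use \eqref{BL} and \eqref{IBP} on the span of the first $n$ eigenvectors of $\cC$ in $X$. All resulting estimates are uniform in $n$. They pass to the limit by dominated convergence, since for fixed $L$ both $V$ and $\nabla V$ are bounded and continuous on $L^2$.

\begin{lemma}\label{LEM:lap}
For $\delta$ and $|s|$ small, $t\in[0,1]$ and $f\in L^2(\T)$,
\begin{gather}
\log\E_{\nu_t}e^{\frac s2(M(w)-\E_{\nu_t}M)+\jb{f,w}}=\big(1+O(\delta^{p-2}+|s|+\ell^{-1})\big)\Big(\frac{\ell s^2}8+\frac12\jb{\cC f,f}\Big),\label{lap}\\
\E_{\nu_t}M=\ell+O(1+\ell N^{1-p/2}).\label{mean}
\end{gather}
In particular, Lemma \ref{LEM:tail} applies to $\nu_t$.
\end{lemma}

\begin{proof}
Work under the tilted measure above. For the constant field $B=\cC e$, the variable $B^*$ equals $\jb{e,w}-\jb{\nabla W,\cC e}$. By \eqref{IBP} it is centered, with variance $(1+O(\epsilon))\jb{\cC e,e}$. By \eqref{BL}, the term $\jb{\nabla W,\cC e}$ has variance $O(\epsilon^2)\jb{\cC e,e}$. So the covariance of $w$ is $(1+O(\epsilon))\cC$, for every $f$.

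For $f=0$ the measure is even, hence centered. Integrating twice along the linear tilt shows that $f$ contributes $\frac12(1+O(\epsilon))\jb{\cC f,f}$ to the left side of \eqref{lap}.

Now let $f=0$ and $B=\cC w$. Then
\[
B^*=M(w)-\Tr\cC-\jb{\nabla W,\cC w},\qquad\E(B^*)^2=(2+O(\epsilon))\Tr\cC^2 .
\]
The gradient of $\jb{\nabla W,\cC w}$ has norm $O(\epsilon\|w\|_2)$, so its variance is $O(\epsilon^2\ell)$. By \eqref{cov}, $\Var M=(1+O(\epsilon+\ell^{-1}))\ell$. Integrating twice in $s$ proves \eqref{lap}.

Finally, take $s=0$ and use $\E B^*=0$. By \eqref{Vder} and Lemma \ref{LEM:tail}, $\E\|\nabla V\|_2^2\lesssim\kappa_L$ and $\E M\lesssim\ell$. The Cauchy--Schwarz inequality gives \eqref{mean}.
\end{proof}

\subsection{Choice of the frequency}

\begin{lemma}\label{LEM:freq}
If $\kappa_L\tau_L\to0$ and $\omega=\Lambda(\beta_L)$, then $\E_{\nu_t}Y\to0$ uniformly in $t$. In general, there is $\omega=\Lambda(\beta_L)(1+O(N^{-1}+\ell N^{-p/2}))$ for which $\E_\nu Y=0$.
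\end{lemma}

\begin{proof}
Let $\omega=\Lambda(\beta_L)e^y$ with $y\to0$. By \eqref{balance}, $qN+\ell-m=\frac12N(\tau_c-\tau+o(1))y$. Hence \eqref{mean} gives
\[
\sqrt N\,\E_{\nu_t}Y=\tfrac12N(\tau_c-\tau+o(1))y+O(1+\ell N^{1-p/2}).
\]
The first claim follows because $\ell N^{(1-p)/2}=\sqrt{\kappa_L\tau_L}$. The second follows from the intermediate value theorem, since $\E_\nu Y$ is continuous in $\omega$. Indeed, after rescaling to a fixed circle, $\cC=(1-\cC_0K)^{-1}\cC_0$ is continuous in trace norm, and $V$ is bounded and jointly continuous in $(\omega,w)$.
\end{proof}

We fix $\delta$ small enough for the arguments below, depending only on $p$, $\tau$ and $a$. We then choose $\omega_L$ by Lemma \ref{LEM:freq}, using the first alternative when it applies. Thus $\E_\nu Y\to0$, and by \eqref{lap} all moments of $Y$ under $\nu$ are bounded.

\begin{lemma}\label{LEM:clt}
If $\jb{\cC f_L,f_L}\to\varsigma^2$, then under $\nu$ the pair $(Y,\jb{w,f_L})$ converges in law to independent centered Gaussians with variances $\tau$ and $\varsigma^2$.
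\end{lemma}

\begin{proof}
Define $\tilde\nu$ like $\nu$, with $N^{-1/4}$ in place of $\delta$. The two measures agree after conditioning on $\{\|w\|_\infty\le N^{1/4}\}$. So $\TV(\nu,\tilde\nu)\lesssim\ell e^{-c\sqrt N}$ by Lemma \ref{LEM:tail}. Since $Y$ has bounded variance under both measures, $\E_{\tilde\nu}Y\to0$. For $\tilde\nu$ and $s=2\lambda/\sqrt N$, the right side of \eqref{lap} tends to $\frac12(\tau\lambda^2+\varsigma^2)$. The same applies to multiples of $f_L$, which proves the lemma.
\end{proof}

\section{Representation by a density function}

\subsection{Coordinates near the soliton manifold}

The nearest point on the soliton manifold is given by a maximizer $g(u)$ of $\Gamma_u(g)=\jb{u,gQ_\ell}$. We have $\nabla\Gamma_u(g)=\Xi(g^{-1}u)$ and $\det\nabla^2\Gamma_u(g)=J(g^{-1}u)$, where
\[
\Xi(u)=\big(-\jb{u,Q_\ell'},\jb{u,iQ_\ell}\big),\qquad J(u)=-\jb{u,Q_\ell''}\jb{u,Q_\ell}-\jb{u,iQ_\ell'}^2 .
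\]

\begin{lemma}\label{LEM:coord}
There is $\delta_1>0$ with the following properties. If $d:=\|N^{-1/2}u-Q_\ell\|_\infty<\delta_1$, then $g(u)$ is unique, lies within $O(d)$ of the identity, and equals the identity exactly when $u\in\Sigma$. If $\Phi(g,u)\ge0$ is Borel and vanishes for $d\ge\delta_1$, then, with $c_\ell\approx1$,
\[
\int\Phi\big(g(u),g(u)^{-1}u\big)\mu_1(du)=c_\ell\int_\G\int_\Sigma\Phi(g,u)J(u)\,\mu_\Sigma(du)\,dg .
\]
\end{lemma}

\begin{proof}
The function $N^{-1/2}\Gamma_u$ is within $O(d)$ in $C^2$ of $\cos\theta\int Q_\ell Q_\ell(\cdot-y)$. Uniformly in $\ell$, the latter is strongly concave on a fixed ball around the identity, and is bounded away from its maximum outside this ball. This gives the first assertion.

For the formula, we may take $\Phi$ bounded and continuous. Let $\varphi_\varepsilon$ be a compactly supported approximate identity on $\R^2$. For fixed $u$, the $g$ with $\Phi(g,g^{-1}u)\ne0$ lie in a small ball on which $\Gamma_u$ is strongly concave, so that $\nabla\Gamma_u$ is a diffeomorphism there. Changing variables, we get
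\[
\int_\G\Phi(g,g^{-1}u)J(g^{-1}u)\varphi_\varepsilon\big(\Xi(g^{-1}u)\big)dg\longrightarrow\Phi\big(g(u),g(u)^{-1}u\big)
\]
boundedly as $\varepsilon\to0$. Integrate against $\mu_1$, use its $\G$-invariance, and disintegrate with respect to the Gaussian vector $\Xi$. The constant $c_\ell$ is the density of $\Xi$ at $0$.
\end{proof}

Define the tube
\[
U=\big\{g(\sqrt NQ_\ell+\zeta R_\ell+w):\ g\in\G,\ w\in X,\ |\zeta|<\delta\sqrt N,\ \|w\|_\infty<\delta\sqrt N\big\}.
\]
By Lemma \ref{LEM:coord}, these coordinates agree with \eqref{decomp}, and $U$ contains every $u$ with $\inf_g\|N^{-1/2}u-gQ_\ell\|_\infty<c\delta$.

Put $Y'=Y+N^{-1/2}r-\sqrt N(q-M(Q_\ell))$, where the last term is $O(e^{-c\ell})$. The relation $r=m-M(u)$ becomes
\begin{equation}\label{mass}
Y'=-\zeta\Big(2\jb{Q_\ell,R_\ell}+N^{-1/2}\jb{R_\ell,\zeta R_\ell+2w}\Big)=-\frac{\tau_c}2\zeta\,(1+O(\delta))\qquad\text{on }U.
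\end{equation}
Likewise $\partial_\zeta r=-2\jb{\sqrt NQ_\ell+h,R_\ell}=-\frac{\tau_c}2\sqrt N(1+O(\delta))$. So on $U$ the variable $\zeta$ is a function of $(w,r)$. Let $\Omega$ be the set of pairs $(w,r)$ with $r\ge0$ that arise from $U$. By \eqref{mass},
\begin{equation}\label{Omega}
\big\{\|w\|_\infty<\delta\sqrt N,\ |Y'|<\tfrac14\tau_c\delta\sqrt N\big\}\subset\Omega\subset\big\{|Y'|\le\tau_c\delta\sqrt N\big\}.
\end{equation}

\subsection{The density}

In this subsection $\PP=\nu\otimes\mathrm{Exp}_L$, and $\E$ is its expectation. Set $\sigma=1$ if $p>3$, and $\sigma=(p-2)/2$ if $p\le3$.

\begin{proposition}\label{PROP:dens}
We have $\rho_L(u\notin U)\le e^{-cN}$. Given $u\in U$, the pair $(x_0,\theta)$ is uniform and independent of $(w,r)$, and $(w,r)$ has law $\cD\,\PP/\E\cD$ for a function $\cD$ supported on $\Omega$. For some $c>0$ and every $k<\infty$,
\begin{gather}
\E\cD^{1+c}+\E(\cD^\sharp)^{1+c}\lesssim1,\qquad\E|\cD-\cD^\sharp|\lesssim N^{-\sigma/2},\qquad\E\cD^\sharp\ge1-o(1),\label{D}\\
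\big\|\ind_\Omega\big(\zeta+2Y/\tau_c\big)\big\|_{L^k(\PP)}\lesssim_kN^{-1/2},\label{zeta}\\
Z[U]\gtrsim\ell\sqrt N\exp\Big(\frac{1-a_L}2m-N\Big(E(q)+\frac q2\Big)\Big).\label{ZU}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the formula.} The density in \eqref{Z} is $\G$-invariant. Lemma \ref{LEM:coord} thus gives the claim about $(x_0,\theta)$, and reduces $Z$ on $U$ to an integral over $\Sigma=X\oplus\R R_\ell$. Write $u=\psi+w$ with $\psi=\sqrt NQ_\ell+\zeta R_\ell$. Splitting off the $A$-normal to $X$ in $\Sigma$ and applying the Cameron--Martin theorem in $X$, we find
\[
\mu_\Sigma(du)=c_\ell'\,e^{-\frac12\jb{A\psi,\psi}-\jb{A\psi,w}}\,d\zeta\,\mu_X(dw),\qquad c_\ell'\approx1 .
\]
Let $P(b,z)$ be $F(b+z)$ minus its second order Taylor polynomial at $b$. By the equation for $Q$, \eqref{LR} and $w\perp Q_\ell$,
\begin{align*}
&N\int F(u/\sqrt N)-\tfrac12\jb{A\psi,\psi}-\jb{A\psi,w}\\
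&\quad=-N\Big(E(q)+\frac q2\Big)+\frac12\jb{Kw,w}+\frac{\tau_c}8\zeta^2+N\int P\big(Q_\ell,h/\sqrt N\big)+O(e^{-c\ell}).
\end{align*}
We change variables from $\zeta$ to $r$. The measure $e^{\jb{Kw,w}/2+V}\mu_X$ is a multiple of $\nu$, and $e^{(1-a_L)M(u)/2}\ind_{\{r\ge0\}}dr$ is a multiple of $\mathrm{Exp}_L$. So the law of $(w,r)$ has the stated form, with
\begin{gather*}
\cD=\ind_\Omega\exp\Big(\frac{\tau_c}8\zeta^2+\cE\Big),\\
\cE=N\int P\big(Q_\ell,h/\sqrt N\big)-V(w)+\log\frac{J(u)}{J(\sqrt NQ_\ell)}-\log\frac{\jb{u,R_\ell}}{\sqrt N\jb{Q_\ell,R_\ell}}+O(e^{-c\ell}).
\end{gather*}
Since $K,V\ge0$, $|\G|=2\pi\ell$ and $J/|\partial_\zeta r|\approx\sqrt N$, we also see that $Z[U]$ is at least a constant times $\E\cD$ times the right side of \eqref{ZU}.

\emph{Step 2: the error term.} With $n(x)=1+|\zeta|+|w(x)|$, we claim that on $\Omega$
\begin{equation}\label{err}
|\cE|\lesssim N^{-\sigma/2}\int_\T e^{-c|x|}n^{2+\sigma}\lesssim\delta^\sigma\Big(1+\zeta^2+\int_\T e^{-c|x|}|w|^2\Big),
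\end{equation}
with constants independent of $\delta$. For bounded $b$ and $z$,
\[
|\nabla^2F(b+z)-\nabla^2F(b)-\nabla^2F(z)|\lesssim|b|^c|z|^\sigma .
\]
For $p\le3$ this holds because the left side is $O(\min(|b|,|z|)^{p-2})$. For $p>3$ it follows from the H\"older continuity of $\nabla^3F$. Taylor's formula then gives $|P(b,z)-F(z)|\lesssim|b|^c|z|^{2+\sigma}$.

On $\Omega$ the cutoff in $V$ is inactive and $n\le3\delta\sqrt N$. As $\sigma\le p-2$,
\[
N\big|F(h/\sqrt N)-F(w/\sqrt N)\big|\lesssim N^{1-p/2}|R_\ell|n^p\lesssim N^{-\sigma/2}|R_\ell|n^{2+\sigma}.
\]
The two logarithms in $\cE$ are $O(N^{-1/2}\int e^{-c|x|}n)$. This proves \eqref{err}.

\emph{Step 3: uniform integrability.} Let $\tau'=(\tau+\tau_c)/2$. For $\delta$ small, \eqref{lap} and $\E Y\to0$ give $\E e^{\lambda Y}+\E e^{\lambda Y'}\lesssim e^{\tau'\lambda^2/2}$ whenever $|\lambda|\le2\delta\sqrt N$. Hence
\begin{equation}\label{Ytail}
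\PP(|Y|>y)+\PP(|Y'|>y)\lesssim e^{-y^2/2\tau'},\qquad0\le y\le\tau_c\delta\sqrt N .
\end{equation}
Since $\tau'<\tau_c$, this bounds $\cD^\sharp$ in $L^{1+c}$. By \eqref{mass}, \eqref{Omega} and \eqref{err},
\[
\cD\lesssim\ind_{\{|Y'|\le\tau_c\delta\sqrt N\}}\exp\Big((1+C\delta^\sigma)\frac{Y'^2}{2\tau_c}\Big)\cdot\exp\Big(C\delta^\sigma\int e^{-c|x|}|w|^2\Big).
\]
By \eqref{Ytail}, the first factor is bounded in $L^{1+2c}$ for a fixed $c>0$ and all small $\delta$. By Jensen's inequality and Lemma \ref{LEM:tail}, the second is bounded in any prescribed $L^k$ once $\delta$ is small. H\"older's inequality gives the first bound in \eqref{D}. The third follows from \eqref{Ytail}.

\emph{Step 4: comparison.} By \eqref{mass}, $\ind_\Omega\zeta$ has bounded moments. The first identity in \eqref{mass} now gives \eqref{zeta}. Together with \eqref{err}, this shows that $\log\cD-\log\cD^\sharp$ is $O(N^{-\sigma/2})$ in every $L^k$ on the event $\Omega\cap\{|Y|\le\log N\}$. By \eqref{Omega}, \eqref{Ytail} and Lemma \ref{LEM:tail}, the complement of this event has probability $O(e^{-c\log^2N})$. The inequality $|e^x-e^y|\le|x-y|(e^x+e^y)$ and H\"older's inequality give the second bound in \eqref{D}.

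In particular $\E\cD\gtrsim1$, so \eqref{ZU} holds and $Z[U]\ge e^{N\Psi(q)-o(N)}$. Proposition \ref{PROP:conc}, applied with $c\delta$, then gives $\rho_L(u\notin U)\le e^{-cN}$. When $\beta=\beta_c$, we use here that the conditioning event contains $U$ and is disjoint from $\{\|u\|_\infty<\delta\sqrt N\}$.
\end{proof}

\subsection{The endpoint}

\begin{proposition}\label{PROP:end}
If $\beta_L\equiv\beta_c$ and $p\ge4$, then $u\in U$ with probability $1-O(L^{-3/2})$ under the unconditioned measure \eqref{gibbs}. Hence Theorems \ref{THM:2} and \ref{THM:3} hold for that measure.
\end{proposition}

\begin{proof}
Here $\tau_L$, $a_L$ and $m/N$ are constant, and $\ell\approx N\approx L$. By \eqref{ZU}, $Z[U]\gtrsim L^{3/2}e^{N\Psi(q)}$. Let $\lambda=\max(a,\tau^2/\bar m^2)$, so that $\Psi(0,\lambda)=\Psi(0)=\Psi(q)$. By \eqref{tilt},
\[
Z\big[\|u\|_\infty<\delta\sqrt N\big]\lesssim e^{N\Psi(q)}\,\E_{\mu_\lambda}e^V .
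\]
Let $\tilde\mu$ be the probability measure proportional to $e^V\mu_\lambda$. It is even, and for small $\delta$ the Brascamp--Lieb inequality for its linear tilts shows that Lemma \ref{LEM:tail} applies to it. By Jensen's inequality, $\log\E_{\mu_\lambda}e^V\le\E_{\tilde\mu}V\lesssim\ell N^{1-p/2}\lesssim1$. Proposition \ref{PROP:conc} handles all remaining configurations outside $U$.
\end{proof}

\section{Proofs of Theorems \ref{THM:1} and \ref{THM:2}}\label{SEC:clt}

\subsection{Gaussian limit on the normal space}

By Proposition \ref{PROP:dens} and H\"older's inequality, for all Borel sets $B$,
\begin{equation}\label{contig}
\rho_L(w\in B)\lesssim\nu(B)^c+e^{-cN}.
\end{equation}

\begin{proposition}\label{PROP:clt}
If $\jb{\cC f_L,f_L}\to\varsigma^2$, then under $\rho_L$ the variables $r$, $\zeta$, $\jb{w,f_L}$ converge jointly in law to independent limits. The first two are as in Theorem \ref{THM:2}, and the third is centered Gaussian with variance $\varsigma^2$.
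\end{proposition}

\begin{proof}
By Lemma \ref{LEM:clt} and \eqref{D}, the limit law of $(r,Y,\jb{w,f_L})$ under $\rho_L$ is its limit law under $\nu\otimes\mathrm{Exp}_L$, reweighted by $e^{Y^2/2\tau_c}$. The reweighting only changes the variance of $Y$, from $\tau$ to $\tau\tau_c/(\tau_c-\tau)$. By \eqref{zeta} and \eqref{D}, $\zeta+2Y/\tau_c\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
By Lemma \ref{LEM:tail}, $w$ is tight in $C_{\mathrm{loc}}(\R)$ under $\nu$. By \eqref{contig}, it is tight under $\rho_L$. Proposition \ref{PROP:clt} with a fixed $f\in C_c^\infty(\R)$, together with Lemma \ref{LEM:cov}, identifies the limit of $(r,\zeta,w)$. Proposition \ref{PROP:dens} gives the claims about $x_0$ and $\theta$.
\end{proof}

\subsection{White noise limit and tightness}

\begin{proof}[Proof of Theorem \ref{THM:1}]
By \eqref{omega}, we must show that $\xi_L:=\sqrt\omega(\phi-\pi_L(\phi))\to\xi$. By Proposition \ref{PROP:dens}, it suffices to do this with $(x_0,\theta)$ replaced by an arbitrary deterministic sequence. For a Schwartz function $f$ with $2L$-periodization $f^{\mathrm{per}}$,
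\begin{equation}\label{pair}
\jb{\xi_L,f}=\jb{w,f_L}+\zeta\jb{R_\ell,f_L},\qquad f_L=e^{-i\theta}\omega^{-1/4}f^{\mathrm{per}}\big(x_0+\cdot/\sqrt\omega\big),
\end{equation}
and $\|f_L\|_{L^2(\T)}=\|f^{\mathrm{per}}\|_{L^2(\T_L)}$.

Let $f\in C_c^\infty(\R;\C)$. Since $\omega\to\infty$, we have $\|f_L\|_\infty+\|f_L'\|_2\to0$, while $\|f_L\|_2=\|f\|_2$. Thus $\jb{R_\ell,f_L}\to0$, and \eqref{cov} gives $\jb{\cC f_L,f_L}\to\|f\|_2^2$. By Proposition \ref{PROP:clt}, $\jb{\xi_L,f}\to\jb{\xi,f}$ in law.

For tightness, write $\xi_L=\xi_L^w+\zeta\xi_L^R$ according to \eqref{pair}. By Parseval's identity, the periodized kernel of $\Delta_k$ has squared $L^2$ norm $O(2^k)$. Under $\nu$, $w$ is centered with bounded covariance. Hence
\[
\E_\nu|\Delta_k\xi_L^w(x)|^2+|\Delta_k\xi_L^R(x)|^2\lesssim2^k,
\]
uniformly in $x$. So $\E_\nu\|\xi_L^w\|^2_{H^{s'}_{\mu/2}}+\|\xi_L^R\|^2_{H^{s'}_{\mu/2}}\lesssim1$ for $s<s'<-\frac12$. By \eqref{contig} and the tightness of $\zeta$, $\xi_L$ is bounded in probability in $H^{s'}_{\mu/2}$. The compact embedding into $H^s_\mu$ completes the proof.
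\end{proof}

\section{Proof of Theorem \ref{THM:3}}\label{SEC:tv}

\subsection{Approximation in total variation}

\begin{proof}[Proof of Theorem \ref{THM:3}\,\textup{(i)}]
Here $\omega=\Lambda(\beta_L)$. For $p\le3$, the bound $\ell\gtrsim\sqrt N$ gives $N^{-\sigma/2}\lesssim\kappa_L^{1/2}$. By Proposition \ref{PROP:dens}, it therefore suffices to show that the measure $\cD^\sharp(\nu_1-\nu_0)$ has total variation $O(\kappa_L^{1/2})$.

By Lemmas \ref{LEM:lap} and \ref{LEM:freq}, the bound \eqref{Ytail} for $Y$ holds under every $\nu_t$. So $\cD^\sharp$ is bounded in $L^{1+c}(\nu_t)$ uniformly in $t$. For $|\Phi|\le1$ and $k$ large, \eqref{BL}, \eqref{Vder} and Lemma \ref{LEM:tail} give
\[
\Big|\frac d{dt}\E_{\nu_t}[\Phi\cD^\sharp]\Big|\le\E_{\nu_t}\big[\cD^\sharp|V-\E_{\nu_t}V|\big]\lesssim\big(\E_{\nu_t}\|\nabla V\|_2^k\big)^{1/k}\lesssim\kappa_L^{1/2}.
\]
Integrating in $t$ proves the first claim.

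Now let $\beta=\infty$, so that $\tau_L\to0$. By Lemma \ref{LEM:lap} with $t=0$, for which $\delta$ may be sent to zero, $G_L=Y/\sqrt{\tau_L}=(M(w)-\ell)/\sqrt\ell$ converges under $\nu_0$ to a standard Gaussian $G$, with bounded moments. We have
\[
\Big|\cD^\sharp-1-\frac{\tau_L}{2\tau_c}G_L^2\Big|\lesssim Y^4(1+\cD^\sharp),
\]
and the right side is $O(\tau_L^2)$ in $L^1(\nu_0)$. Hence
\[
\TV(\nu^\sharp,\nu_0)\sim\frac{\tau_L}{4\tau_c}\,\E|G^2-1|=\frac{\tau_L}{\tau_c\sqrt{2\pi e}}.\qedhere
\]
\end{proof}

\subsection{Sharpness}

Let $(w_1,w_2)$ have law $\nu\otimes\nu$, and set
\[
T_1=V(w_1),\qquad T_2=V\Big(\frac{w_1+w_2}{\sqrt2}\Big)+V\Big(\frac{w_1-w_2}{\sqrt2}\Big)-V(w_1)-V(w_2).
\]

\begin{lemma}\label{LEM:nondeg}
Let $\liminf\kappa_L>0$ and $T\in\{T_1,T_2\}$. There are no constants $c_L$ such that $T-c_L\to0$ in probability along a subsequence.
\end{lemma}

\begin{proof}
We use \eqref{BL} and \eqref{IBP} on $X\times X$. By \eqref{Vder} and Lemma \ref{LEM:tail}, $\E\|\nabla T\|_2^4\lesssim\kappa_L^2$, so $\E|T-\E T|^4\lesssim\kappa_L^2$. It suffices to prove
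\begin{equation}\label{varlow}
\Var T\gtrsim\kappa_L .
\end{equation}
Indeed, let $T'$ be an independent copy of $T$. If $T-c_L\to0$ in probability, then $(T-T')/\sqrt{\kappa_L}$ tends to zero in probability and is bounded in $L^4$. It then tends to zero in $L^2$, contradicting \eqref{varlow}.

Take $B=\cC\nabla T$. The Hessian $\nabla^2T$ is a multiplication operator and $\cC\lesssim A^{-1}$, so
\[
\E\Tr\big((\cC\nabla^2T)^2\big)\lesssim\E\int_\T|\nabla^2T|^2\lesssim\kappa_L .
\]
By \eqref{IBP}, $\E(B^*)^2\lesssim\kappa_L$, and
\begin{equation}\label{CR}
\E\jb{\cC\nabla T,\nabla T}=\E[(T-\E T)B^*]\lesssim(\kappa_L\Var T)^{1/2}.
\end{equation}
Fix a nonzero $\varphi\ge0$ in $C_c^\infty(0,1)$. By \eqref{cov} and Bessel's inequality in $H^1$,
\[
\E\jb{\cC\nabla T,\nabla T}\ge c\sum_{j\in\Z\cap[\ell/8,\ell/4]}\E\jb{\nabla_{w_1}T,\varphi(\cdot-j)}^2-CN^{2-p}.
\]

Along any sequence of such $j$, Lemmas \ref{LEM:cov}, \ref{LEM:tail} and \ref{LEM:clt} show that $w_1(j+\cdot)$ and $w_2(j+\cdot)$ converge in law to independent Ornstein--Uhlenbeck processes. These have full support in $C([0,1])$. So for fixed $\varepsilon>0$, the event that $|w_1-1|+|w_2|<\varepsilon$ on $[j,j+1]$ has probability bounded below, uniformly in $j$.

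At a point where $(w_1,w_2)=(1,0)$, the function $N^{p/2-1}\nabla_{w_1}T$ equals $1$ for $T_1$ and $2^{1-p/2}-1\ne0$ for $T_2$. For small $\varepsilon$, each term of the sum is therefore at least $cN^{2-p}$. Thus the left side of \eqref{CR} is at least $c\kappa_L$, and \eqref{varlow} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:3}\,\textup{(ii)}]
By Proposition \ref{PROP:dens}, $\Law(w)$ is within $o(1)$ of $\cD^\sharp\nu/\E_\nu\cD^\sharp$. The measure $\nu^\sharp$ is a multiple of $\cD^\sharp e^{-V}\nu$. If the distance between the two tended to zero along a subsequence, we would have $\E_\nu[\cD^\sharp|1-e^{c_L-V}|]\to0$ for some constants $c_L$. Since $\nu(\cD^\sharp\ge1)\to1$, this contradicts Lemma \ref{LEM:nondeg} for $T_1$.

Let $\beta=\infty$. Then $\cD^\sharp\to1$ in $L^1(\nu)$, so we may replace $\Law(w)$ by $\nu$. Suppose that $\TV(\nu,\gamma_L)\to0$ along a subsequence. Since $\nu$ is even, $\gamma_L$ is within $o(1)$ of its reflection. By the Cameron--Martin theorem it is then within $o(1)$ of its centered version, so we may assume that $\gamma_L$ is centered.

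The involution $(w_1,w_2)\mapsto2^{-1/2}(w_1+w_2,w_1-w_2)$ preserves $\gamma_L\otimes\gamma_L$ and $\nu_0\otimes\nu_0$. It therefore maps $\nu\otimes\nu$ to $e^{T_2}\nu\otimes\nu$, and these two measures are within $o(1)$ of each other. Hence $T_2\to0$ in probability, which contradicts Lemma \ref{LEM:nondeg}.
\end{proof}

\end{document}
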